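\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[Non-factorizability of SAW$^{*}$-algebras]{A short proof that SAW$^{*}$-algebras are essentially non-factorizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ghasemi's theorem that no quotient of an $SAW^{*}$-algebra is a C*-tensor product of two infinite dimensional C*-algebras. The $SAW^{*}$ property is applied once, to a lift of an element $b^{2}\otimes c-b\otimes c^{2}$, and two limits are then interchanged. The tensor norm is arbitrary and the algebras need not be unital.
\end{abstract}

\maketitle

\section{Introduction}

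In 2010 S. Wassermann asked whether the Calkin algebra is \emph{essentially non-factorizable}. This means that whenever it is isomorphic to $\B\otimes_{\nu}\C$, the completion of an algebraic tensor product $\B\odot\C$ of C*-algebras in some C*-norm $\nu$, one of the two factors is finite dimensional. S. Ghasemi \cite{Gh} proved this for all $SAW^{*}$-algebras and their quotients. Following G.K. Pedersen \cite{Ped}, we call $\A$ an \emph{$SAW^{*}$-algebra} when any $x,y\in\A_{+}$ with $xy=0$ admit some $f\in\A_{+}$ with $fx=x$ and $fy=0$. Examples include von Neumann algebras, coronas of $\sigma$-unital C*-algebras \cite{Ped} and countably degree-1 saturated C*-algebras \cite{FH}.

Ghasemi's proof builds orthogonal sequences in both factors and shows that the weak*-closure of an associated family of product states is homeomorphic to $\beta\mathbb{N}$. It then invokes a theorem of I. Farah on maps from products into sub-Stonean spaces, by which $\beta\mathbb{N}$ is not a product of two infinite compact spaces. The topic is also treated in \cite[\S 15.4]{Fa}, which we have not been able to consult. T. Kania \cite{Ka} used the Josefson--Nissenzweig theorem to obtain non-factorizability for C*-algebras that are Grothendieck spaces. By a theorem of Pfitzner this class contains the Calkin algebra, but whether it contains all $SAW^{*}$-algebras is left open in \cite{Ka}.

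The proof below needs neither $\beta\mathbb{N}$, nor Farah's theorem, nor these results on Banach spaces. Its model is commutative. P.C. Curtis \cite{Cu} showed that if $X\times Y$ is an F-space then $X$ or $Y$ is a P-space (see also \cite[14Q]{GJ}), and the classical way to see this is to look at the sign of a function $|u(x)|-|v(y)|$. We combine that idea with product states, which are already used in \cite{Gh}. Our observation is that the single element $b^{2}\otimes c-b\otimes c^{2}$ can play the role of this function in an arbitrary C*-tensor product, and that it deals with quotients and non-unital algebras at the same time.

\section{Quotients of $SAW^{*}$-algebras are essentially non-factorizable}

For a self-adjoint element $a$ we write $a=a_{+}-a_{-}$, where $a_{\pm}\geq 0$ and $a_{+}a_{-}=0$. We write $Q(\B)$ for the weak*-compact set of positive functionals of norm at most $1$ on a C*-algebra $\B$. The only fact about tensor products that we need is the existence of product functionals: if $\phi\in Q(\B)$ and $\psi\in Q(\C)$, then $x\otimes y\mapsto\phi(x)\psi(y)$ extends to an element $\phi\otimes\psi$ of $Q(\B\otimes_{\nu}\C)$. This holds for every C*-norm $\nu$ because the spatial norm is the smallest one \cite[Theorem IV.4.19]{Ta}.

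The first lemma is a textbook exercise \cite[4.6.12]{KR}. We include the usual solution for completeness.

\begin{lemma}\label{spectrum}
Every infinite dimensional C*-algebra $\B$ has a self-adjoint element with infinite spectrum.
\end{lemma}

\begin{proof}
Suppose all self-adjoint elements have finite spectrum. The same then holds in the unitization, so we may assume that $\B$ is unital. There is no infinite sequence of nonzero orthogonal projections $q_{n}$, since $\sum 2^{-n}q_{n}$ would have infinite spectrum. Hence repeated splitting writes $1$ as a finite sum of minimal projections $p_{1},\dots,p_{k}$. Each $p_{i}\B p_{i}$ is spanned by its projections, so it equals $\mathbb{C}p_{i}$. If $v,w\in p_{i}\B p_{j}$ and $\|v\|=1$, then $vv^{*}=p_{i}$ and $w=v(v^{*}w)\in\mathbb{C}v$. Thus $\dim\B\leq k^{2}$.
\end{proof}

\begin{lemma}\label{states}
For every infinite dimensional C*-algebra $\B$ there are $b\in\B_{+}$, numbers $s_{m}>0$ tending to $0$, and states $\phi_{m}$ on $\B$ such that
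\[
\phi_{m}(b)=s_{m}\quad\text{and}\quad\phi_{m}(xb)=s_{m}\phi_{m}(x)\quad\text{for all }x\in\B.
\]
\end{lemma}

\begin{proof}
Take a self-adjoint $h\in\B$ with infinite spectrum. Choose points $r_{m}\to r$ in its spectrum with $r_{m}\notin\{0,r\}$, and put $b=|h^{2}-rh|$ and $s_{m}=|r_{m}^{2}-rr_{m}|$. Evaluation at $r_{m}$ is a character of $C^{*}(h)$. Extend it to a state $\phi_{m}$ on $\B$. Then $\phi_{m}(b)=s_{m}$ and $\phi_{m}(b^{2})=s_{m}^{2}$. So $\phi_{m}((b-s_{m})^{2})=0$ in the unitization, and the Cauchy--Schwarz inequality gives $\phi_{m}(x(b-s_{m}))=0$.
\end{proof}

\begin{theorem}[Ghasemi]\label{main}
Let $\A$ be an $SAW^{*}$-algebra, let $\B$ and $\C$ be infinite dimensional C*-algebras, and let $\nu$ be a C*-norm on $\B\odot\C$. Then no *-homomorphism $\pi:\A\to\B\otimes_{\nu}\C$ is surjective. In particular, $\A$ is essentially non-factorizable.
\end{theorem}

\begin{proof}
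Apply Lemma \ref{states} to get $b,s_{m},\phi_{m}$ for $\B$ and $c,t_{n},\psi_{n}$ for $\C$, and put
\[
d=b^{2}\otimes c-b\otimes c^{2}.
\]
If $\pi$ is surjective, then $d=\pi(a)$ for a self-adjoint $a\in\A$. Choose $f\in\A_{+}$ with $fa_{+}=a_{+}$ and $fa_{-}=0$, and let $e=\pi(f)$. Since $ed=\pi(a_{+})$, we have
\begin{equation}\label{order}
ed\geq 0\quad\text{and}\quad ed\geq d.
\end{equation}
Define $F:Q(\B)\times Q(\C)\to\mathbb{R}$ by $F(\phi,\psi)=(\phi\otimes\psi)(e)$. For $z\in\B\odot\C$ the function $(\phi,\psi)\mapsto(\phi\otimes\psi)(z)$ is continuous, and it differs from $F$ by at most $\|e-z\|_{\nu}$. So $F$ is continuous, being a uniform limit of such functions.

Fix $m$ and $n$, and let $\omega=\phi_{m}\otimes\psi_{n}$ and $\lambda=s_{m}t_{n}(s_{m}-t_{n})$. Lemma \ref{states} gives $\omega(d)=\lambda$. It also gives $\omega(zd)=\lambda\omega(z)$ for elementary tensors $z$, and hence for all $z\in\B\otimes_{\nu}\C$. Applying $\omega$ to \eqref{order} we obtain $\lambda\omega(e)\geq\max\{0,\lambda\}$, and therefore
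\begin{equation}\label{sign}
F(\phi_{m},\psi_{n})\geq 1\ \text{ if }s_{m}>t_{n},
\qquad
F(\phi_{m},\psi_{n})\leq 0\ \text{ if }s_{m}<t_{n}.
\end{equation}

Let $\phi\in Q(\B)$ and $\psi\in Q(\C)$ be cluster points of $(\phi_{m})$ and $(\psi_{n})$. For fixed $m$ we have $s_{m}>t_{n}$ for all large $n$, so $F(\phi_{m},\psi)\geq 1$ by \eqref{sign}. Hence $F(\phi,\psi)\geq 1$. For fixed $n$ we have $s_{m}<t_{n}$ for all large $m$, so $F(\phi,\psi_{n})\leq 0$. Hence $F(\phi,\psi)\leq 0$, a contradiction.
\end{proof}

\begin{corollary}
Every C*-quotient of a von Neumann algebra, and in particular the Calkin algebra, is essentially non-factorizable.
\end{corollary}

\begin{proof}
A von Neumann algebra is an $SAW^{*}$-algebra: given positive $x$ and $y$ with $xy=0$, let $f$ be the support projection of $x$.
\end{proof}

The proof of Theorem \ref{main} also exhibits an explicit obstruction. The derivation of \eqref{sign} from \eqref{order} does not use positivity of $e$. So whenever $\B$ and $\C$ are infinite dimensional, the element $d=b^{2}\otimes c-b\otimes c^{2}$ above is such that the equation $ed=d_{+}$ has no solution $e$ in any C*-completion of $\B\odot\C$.

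\end{document}
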